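\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bJ}{\mathbf J}
\newcommand{\UU}{\mathbf U}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kE}{\mathfrak k_E}
\newcommand{\kA}{\mathfrak K(\fA)}
\newcommand{\kB}{\mathfrak K(\fB)}
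\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bes}{\mathcal J}
\newcommand{\MM}{\mathbb M}
\newcommand{\oU}{\overline U}

\title{Maximal simple types, the mirabolic subgroup\\ and epsilon factors of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a general linear group over a non-archimedean local field.
Pa\v{s}k\={u}nas and Stevens proved that an extended maximal simple type of $G$
restricts to a subgroup of mirabolic kind as an irreducible representation,
induced from an explicit character. We give a short proof of their theorem.
Irreducibility is deduced from the Kirillov model, and the rest is a comparison
of dimensions. The argument never looks inside the construction of
$\beta$-extensions, and it computes no intertwining. We also obtain their
formula for the $\varepsilon$-factor of two supercuspidal representations
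containing the same simple character, by matching the zeta integrals with those
of level zero through a change of variable.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F$ be a non-archimedean local field, $V$ a vector space of dimension $N$
over $F$, and $G=\Aut_F(V)$. By the work of Bushnell and Kutzko~\cite{bk}, whose
notation we follow, each irreducible supercuspidal representation of $G$ has the
form $\pi=\cInd_{\bJ}^G\Lambda$, for an \emph{extended maximal simple type}
$(\bJ,\Lambda)$. Attached to the type are a simple stratum $[\fA,n,0,\beta]$, a
field $E=F[\beta]$, and groups
$$
H^1\subseteq J^1\subseteq J\subseteq \bJ=E^\times J,
$$
the smallest of which acts in $\Lambda$ through a simple character $\theta$. We
write $\kA$ for the normaliser of $\fA$ and put $\rho=\Ind_{\bJ}^{\kA}\Lambda$.

As $\pi$ is generic, some maximal unipotent subgroup $U$ carries a
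non-degenerate character $\psi$ with $\Hom_{U\cap\bJ}(\psi,\Lambda)\ne0$. For any
such $(U,\psi)$, the formula $\Psi(uh)=\psi(u)\theta(h)$ defines a character of
$\cU=(U\cap J)H^1$. If $V_1\subset\cdots\subset V_N$ is the flag of $U$, we let
$P$ be either of the mirabolic subgroups
$$
\{g\in G:(g-1)V\subseteq V_{N-1}\},\qquad \{g\in G:(g-1)V_1=0\},
$$
and we put
$$
\cM=(P\cap\bJ)J^1,\qquad \cM_{\fA}=(P\cap\kA)\UU^1(\fA).
$$
Our purpose is to give a short proof of the main theorem of Pa\v{s}k\={u}nas and
Stevens (\cite{ps}~Theorems~A and~4.4):

\begin{ithm}\label{A}
The restrictions $\Lambda|_{\cM}$ and $\rho|_{\cM_{\fA}}$ are irreducible, and
$$
\Lambda|_{\cM}\cong\Ind_{\cU}^{\cM}\Psi,\qquad
\rho|_{\cM_{\fA}}\cong\Ind_{\cU}^{\cM_{\fA}}\Psi .
$$
\end{ithm}

In level zero this goes back to Gel$'$fand~\cite{gelfand}. A closely related
statement is Theorem~2.9 of Bushnell and Henniart~\cite{bh}, but its proof has a
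gap, as explained in~\cite{ps}. The proof in \cite{ps}~\S\S2--4 is the only
complete one known to us, and later work on test vectors and newforms builds on
it; see for instance \cite{km,akmss,groutides}.

\medskip

Let us describe the argument. Put $r=\dim_EV$ and write
$\Lambda|_J=\kappa\otimes\sigma$ as usual, with $\sigma$ a cuspidal
representation of $\GL_r(\kE)$. There are three observations.

First, $G=P\bJ$, so that $\pi|_P$ is induced from $P\cap\bJ$. Since $\pi|_P$ is
irreducible, by the classical theorem of Gel$'$fand and Kazhdan, both
irreducibility assertions follow immediately. This replaces the intertwining
arguments of \cite{ps}~\S4.2.

Second, $\Lambda|_{\cM}$ then embeds in $\Ind_{\cU}^{\cM}\Psi$, and only the
dimensions have to be compared. What is needed is the identity
$$
(U\cap J:U\cap H^1)=q_E^{r(r-1)/2}\dim\kappa .
$$
For a suitable block triangular $U$, we get it by counting blocks. No symplectic
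decomposition of $J^1/H^1$ is required.

Third, we have to know that this particular $U$ has a character occurring in
$\Lambda$. In \cite{ps}~Theorem~2.6, the action of $U\cap J$ on $\kappa$ is
determined by passing to a minimal order and retracing the construction of
$\beta$-extensions. We leave this action unknown, and choose a possibly
degenerate character of $U$ so as to compensate for it. The supercuspidality of
$\pi$ then forces that character to be the one we wanted.

Several ideas are retained from~\cite{ps}: the reduction to a single pair
$(U,\psi)$ by conjugation, the use of Whittaker uniqueness when $r=1$, the shape
of the basis in \S\ref{basisV}, and the factorisation of $G$ by means of a
maximal subfield. None of the results of~\cite{ps} is assumed. What we do quote
is listed in \S\ref{prelim} and, for zeta integrals, in \S\ref{prep}.

\medskip

The realisation of $\Lambda$ by Bessel functions and the explicit Whittaker
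function of $\pi$ (\cite{ps}~Theorems~C and~D) are quick consequences of
Theorem~\ref{A}. Our approach also shortens the proof of the principal
application, \cite{ps}~Theorem~E. Let $\pi_1,\pi_2$ be supercuspidal
representations of $G$ containing $\theta$, and let $\tau_1,\tau_2$ be the
associated level zero representations of $\GL_r(E)$. With the notation of
\S\ref{epsi}, we have:

\begin{ithm}\label{B}
$$
\varepsilon(\pi_1\times\check\pi_2,s,\psi_F)=
\zeta\,\omega_{\tau_1}(\nu^{-r})\,\omega_{\tau_2}(\nu^{r})\,
q^{(s-1/2)rv_E(\nu)N/e}\,
\varepsilon(\tau_1\times\check\tau_2,s,\psi_E).
$$
\end{ithm}

In~\cite{ps} the zeta integrals are evaluated, separately according as the
$L$-factor is trivial or not. We sum over a basis of $\kappa$, which removes
$\kappa$ from the integrals altogether and leaves those of
$\tau_1\times\check\tau_2$; there is then only one case. For other approaches to
these factors, see Kim~\cite{kim} and Jo and Krishnamurthy~\cite{jk}, and for
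level zero see Ye~\cite{ye}.

\medskip

The paper is arranged as follows. In \S\ref{prelim} we collect the standard
facts we use. The block triangular group is constructed in \S\ref{special}, and
Theorem~\ref{A} is proved in \S\ref{super}. Bessel and Whittaker functions are
treated in \S\ref{real}, and Theorem~\ref{B} in \S\ref{epsi}.

\section{Notation and preliminaries}\label{prelim}

For a local field $E$, we write $\fo_E$, $\fp_E$, $\kE$ for its ring of integers,
maximal ideal and residue field, $q_E$ for the cardinality of $\kE$, and $v_E$,
$|\cdot|_E$ for the normalised valuation and absolute value. We put $q=q_F$ and
fix a character $\psi_F$ of $F$ which is trivial on $\fp_F$ but not on $\fo_F$.
Representations are smooth and complex.

\subsection{Maximal simple types}

Let $(\bJ,\Lambda)$, $\pi$, $\theta$ and $[\fA,n,0,\beta]$ be as in the
introduction. Put $A=\End_F(V)$, $B=\End_E(V)$, $d=[E:F]$ and $r=N/d$. The order
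$\fB=\fA\cap B$ is maximal, and we fix an $E$-basis $w_1,\dots,w_r$ of $V$ in
which $\fB=\MM_r(\fo_E)$. Level zero is included by taking $E=F$,
$H^1=J^1=\UU^1(\fA)$ and $\theta$, $\kappa$ trivial. The following facts are in
\cite{bk}~\S3, \S5.1, \S5.2 and~\S6.2.

\begin{itemize}
\item[(T1)] The groups $H^1,J^1,J$ are normal in $\bJ\subseteq\kA$, and $\bJ$
normalises $\theta$. We have $\UU^1(\fB)\subseteq H^1\subseteq
J^1\subseteq\UU^1(\fA)$ and $J=\bJ\cap\UU(\fA)=\UU(\fB)J^1$, so that
$J/J^1\cong\GL_r(\kE)$.
\item[(T2)] Exactly one irreducible representation $\eta$ of $J^1$ contains
$\theta$. The group $H^1$ acts on it through $\theta$, and
$(\dim\eta)^2=(J^1:H^1)$.
\item[(T3)] We have $\Lambda|_J\cong\kappa\otimes\sigma$, where $\kappa$ extends
$\eta$ and $\sigma$ is inflated from an irreducible cuspidal representation of
$\GL_r(\kE)$. The representation $\pi$ is irreducible and supercuspidal. When
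$\fB$ is maximal, every simple character occurs in some such $\Lambda$.
\end{itemize}

Let $A_0=\End_F(E)$, and let $\fA_0$ be the order of the lattice chain
$\{\fp_E^j\}$. A subscript $0$ will mark the objects attached to the stratum
$[\fA_0,n,0,\beta]$, for which $r=1$; in particular, $\theta_0$ is the transfer
of $\theta$ (\cite{bk}~\S3.6). We have $J_0=\fJ_0^\times$, $J_0^1=1+\fJ_0^1$ and
$H_0^1=1+\fH_0^1$, where $\fJ_0=\fo_E+\fJ^1_0$ is a ring and
$\fH_0^1\subseteq\fJ_0^1$ are ideals of $\fJ_0$ lying in the radical of $\fA_0$.
The basis $w_1,\dots,w_r$ identifies $A$ with $\MM_r(A_0)$, and we call the
entries $g_{ik}\in A_0$ of $g\in A$ its \emph{blocks}.

\begin{itemize}
\item[(T4)] We have $J=\GL_r(\fJ_0)$, $J^1=1+\MM_r(\fJ_0^1)$ and
$H^1=1+\MM_r(\fH_0^1)$. If $h\in H^1$ is block upper triangular, then
$\theta(h)=\prod_i\theta_0(h_{ii})$.
\end{itemize}

This is the usual Iwahori decomposition. The lattices defining the three groups
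are $\fB$-bimodules (\cite{bk}~\S3.1), so are determined by their diagonal
blocks. For these blocks, and for $\theta$, see \cite{ihes}~\S10, especially
10.9 and~10.16.

\subsection{Unipotent subgroups and multiplicities}

By a \emph{pair} $(U,\psi)$ we mean a maximal unipotent subgroup $U$ of $G$
together with a character $\psi$ of $U$. The \emph{standard pair} of an ordered
$F$-basis of $V$ consists of the upper unitriangular group and the character
given by $\psi_F$ of the sum of the superdiagonal entries. A pair is
\emph{non-degenerate} if it is standard for some basis, so the non-degenerate
pairs form one $G$-conjugacy class. For any other pair, $\psi$ is trivial on the
unipotent radical of a proper parabolic subgroup. We use two classical theorems.

\begin{itemize}
\item[(GK)] (\cite{gk}; see also \cite{bz}~\S5.) If $\pi$ is irreducible
supercuspidal and $(U,\psi)$ is non-degenerate, then $\dim\Hom_U(\pi,\psi)=1$.
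The restriction of $\pi$ to the stabiliser of a non-zero linear form on $V$ is
irreducible.
\item[(G)] (\cite{gelfand}.) An irreducible cuspidal representation of
$\GL_r(\kE)$ has dimension $\prod_{i=1}^{r-1}(q_E^i-1)$, and contains every
non-degenerate character of the upper unitriangular group $\oU$.
\end{itemize}

Applying (GK) to $g\mapsto\pi((g^{\top})^{-1})$, we see that $\pi$ is also
irreducible on the stabiliser of a non-zero vector of $V$.

Unipotent elements have determinant $1$, so $U\cap\bJ=U\cap J$ is compact. We
say that $(U,\psi)$ \emph{occurs in $\Lambda$} if
$\Hom_{U\cap J}(\Lambda,\psi)\ne0$. The next lemma is essentially
\cite{bh}~Proposition~1.6.

\begin{lem}\label{pairs}
The pairs which occur in $\Lambda$ are non-degenerate, occur with multiplicity
one, and form a single $\bJ$-conjugacy class.
\end{lem}

\begin{proof}
For any pair $(U,\psi)$, the Mackey formula gives
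$$
\Hom_U(\pi,\psi)\cong\prod_{g\in U\backslash G/\bJ}
\Hom_{U^g\cap\bJ}(\Lambda,\psi^g).
$$
The left side is zero for a degenerate pair, since $\pi$ is supercuspidal, and
is a line for a non-degenerate pair, by (GK).
\end{proof}

\begin{lem}\label{count}
Let $(U,\chi)$ be a pair such that $\chi=\theta$ on $U\cap H^1$. The
multiplicity of $\chi$ in $\eta|_{U\cap J^1}$ is
$\dim\eta\,/\,(U\cap J^1:U\cap H^1)$.
\end{lem}

\begin{proof}
Induce the character $uh\mapsto\chi(u)\theta(h)$ from $(U\cap J^1)H^1$ to $J^1$.
The result has dimension $(\dim\eta)^2/(U\cap J^1:U\cap H^1)$. It is
$\theta$-isotypic, hence a multiple of $\eta$, and by Frobenius reciprocity the
number of copies of $\eta$ is the required multiplicity.
\end{proof}

\section{A block triangular unipotent subgroup}\label{special}

In this section we exhibit one pair $(U,\psi)$ occurring in $\Lambda$, and
compute the index of $U\cap H^1$ in $U\cap J$. Fix a character $\psi_E$ of $E$
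which extends $\psi_F$ and is trivial on $\fp_E$. Then $\psi_E=\psi_F\circ t$ for
a unique $F$-linear form $t:E\to F$.

\subsection{A basis of $E$}

\begin{defi}\label{adapted}
An $F$-basis $x_1,\dots,x_d$ of $E$ is \emph{adapted} if
\begin{enumerate}
\item its standard pair $(U_0,\psi_0)$ satisfies $\psi_0=\theta_0$ on
$U_0\cap H_0^1$;
\item the last coordinate of any $x\in E$ is $t(x/x_d)$.
\end{enumerate}
We then put $\nu=x_d/x_1$.
\end{defi}

These are the bases used to define $\nu$ in \cite{ps}~Definition~6.1. We put
$D=\dim\eta_0$.

\begin{lem}\label{rankone}
Adapted bases exist. For any of them,
$$
U_0\cap J_0=U_0\cap J_0^1,\qquad (U_0\cap J_0^1:U_0\cap H_0^1)=D .
$$
\end{lem}

\begin{proof}
Take an extended maximal simple type $\Lambda_0$ containing $\theta_0$; it
restricts to $\eta_0$ on $J_0^1$. By Lemma~\ref{pairs}, the standard pair of some
basis occurs in $\Lambda_0$, and this basis satisfies~(i). Its last coordinate is
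$x\mapsto t(x/y)$, for some $y\in E^\times$. Since $t(1)=1$, we have
$y\in x_d+\sum_{j<d}Fx_j$. Replacing $x_d$ by $y$ therefore changes neither the
standard pair nor the last coordinate, and gives~(ii).

Now take any adapted basis. A unipotent element of $J_0$ has trivial image in
$J_0/J_0^1=\kE^\times$, whence the first equality. By Lemma~\ref{count}, the
multiplicity of $(U_0,\psi_0)$ in $\Lambda_0$ is
$D/(U_0\cap J_0^1:U_0\cap H_0^1)$. This is not zero, so it is $1$ by
Lemma~\ref{pairs}.
\end{proof}

\subsection{A basis of $V$}\label{basisV}

Fix an adapted basis. As $E^\times$ normalises $\theta_0$, we may divide the
basis by $x_d$, without changing $\nu$. Thus $x_d=1$ and $x_1=\nu^{-1}$. Put
$\nu_i=\nu^{i-r}$, and let $(U,\psi)$ be the standard pair of the $F$-basis
$$
v_{(i-1)d+j}=\nu_i\,x_j\,w_i,\qquad 1\le i\le r,\quad 1\le j\le d.
$$
The elements of $U$ are the block upper triangular matrices $u$ with
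$u_{ii}\in\nu_iU_0\nu_i^{-1}$. We have $\psi=\chi\phi_1\cdots\phi_{r-1}$, where
$$
\chi(u)=\prod_{i=1}^r\psi_0(\nu_i^{-1}u_{ii}\nu_i)
$$
and $\phi_i(u)$ is $\psi_F$ of the coefficient of $v_{di}$ in $uv_{di+1}$.

Since $E^\times$ normalises $J_0$, $J_0^1$ and $H^1_0$, Lemma~\ref{rankone} and
(T4) show that $U\cap J$ consists of the $u\in U$ with $u_{ii}\in J_0^1$ and with
$u_{ik}\in\fJ_0$ for $i<k$. Reduction $u\mapsto\bar u$ modulo $J^1$ therefore
maps $U\cap J$ onto $\oU$.

We have $v_{di}=\nu_iw_i$ and $v_{di+1}=\nu_iw_{i+1}$, so
Definition~\ref{adapted}(ii) gives
$\phi_i(u)=\psi_E\bigl(\nu_i^{-1}u_{i,i+1}(\nu_i)\bigr)$. As
$\fJ_0=\fo_E+\fJ_0^1$ and $\fJ_0^1$ maps $\nu_i$ into $\fp_E\nu_i$, it follows
that
\begin{equation}\label{phi}
\phi_i(u)=\psi_E(\bar u_{i,i+1}),\qquad u\in U\cap J,
\end{equation}
where $\psi_E$ is viewed as a non-trivial character of $\kE$.

\begin{prop}\label{key}
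\begin{enumerate}
\item We have $(U\cap J:U\cap H^1)=|\oU|\dim\eta$.
\item The pair $(U,\psi)$ occurs in $\Lambda$.
\item The restriction of $\kappa$ to $U\cap J$ contains $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $(\fJ_0^1:\fH_0^1)=(J_0^1:H_0^1)=D^2$, so $\dim\eta=D^{r^2}$ by (T2) and
(T4). Each diagonal block contributes $D$ to the index of $U\cap H^1$ in
$U\cap J^1$, by Lemma~\ref{rankone}, and each block above the diagonal
contributes $D^2$. Hence
$$
(U\cap J^1:U\cap H^1)=D^r\,(D^2)^{r(r-1)/2}=\dim\eta,
$$
which proves (i).

By (T4), $\chi=\theta$ on $U\cap H^1$. Lemma~\ref{count} now says that the
$\chi$-eigenspace of $U\cap J^1$ in $\kappa$ is a line. This line is stable under
$U\cap J$, which acts on it by $\chi\mu$, for some character $\mu$ of $\oU$.
Write $\mu(\bar u)=\prod_i\mu_i(\bar u_{i,i+1})$, with characters $\mu_i$ of
$\kE$, and consider the character
$$
\psi'=\chi\prod_{i\,:\,\mu_i=1}\phi_i
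$$
of $U$. By~\eqref{phi}, the character $\psi'(\chi\mu)^{-1}$ of $U\cap J$ comes
from a character of $\oU$ whose $i$-th component is $\psi_E$ if $\mu_i=1$, and is
$\mu_i^{-1}$ otherwise. No component is trivial, so this character occurs in
$\sigma$, by~(G). Thus $\psi'$ occurs in $\kappa\otimes\sigma$.

By Lemma~\ref{pairs}, $\psi'$ must be non-degenerate, so none of the $\phi_i$ is
missing from the product. Therefore $\psi'=\psi$ and $\mu=1$, giving (ii) and
(iii).
\end{proof}

\section{Restriction to the mirabolic subgroup}\label{super}

We now prove Theorem~\ref{A}. Let $(U,\psi)$ be \emph{any} pair occurring in
$\Lambda$, and let $\cU$, $\Psi$, $P$, $\cM$ and $\cM_{\fA}$ be as in the
introduction. The group $P$ contains $U$, and is the stabiliser of a non-zero
element $v$ of a space $X$, which is $V$ or its dual.

\begin{lem}\label{orbit}
We have $G=P\bJ$ and $\cM=\cM_{\fA}\cap\bJ$. Moreover, $\cM$ is a subgroup of
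$J$ of index $q_E^r-1$.
\end{lem}

\begin{proof}
Let $K\subseteq B$ be an unramified extension of $E$ of degree $r$, with
$\fo_K\subseteq\fB$. Then $K^\times\subseteq\bJ$, $\fo_K^\times\subseteq J$ and
$1+\fp_K\subseteq\UU^1(\fB)$. Since $X$ is a line over $K$, the group $K^\times$
is transitive on its non-zero elements, and so $G=P\bJ$.

The lattice chain of $\fA$ in $X$ is stable under $K^\times$, so it is
$\{\fp_K^jv\}$. Hence $\UU(\fA)v=Jv=\fo_K^\times v$ and
\begin{equation}\label{Omega}
\UU^1(\fA)v=J^1v=\UU^1(\fB)v=(1+\fp_K)v .
\end{equation}
Call this last set $\Omega$. Its stabiliser in $\kA$ is $\cM_{\fA}$, and its
stabiliser in $\bJ$ is $\cM$; thus $\cM=\cM_{\fA}\cap\bJ$. An element of $\cM$
preserves the lattice $\fo_Kv$, so lies in $J$. Finally, $\Omega$ has
$(\fo_K^\times:1+\fp_K)=q_E^r-1$ translates under $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $\pi=\cInd_{\bJ}^G\Lambda=\cInd_{\kA}^G\rho$ and $G=P\bJ$, so the Mackey
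formula gives
$$
\pi|_P\cong\cInd_{P\cap\bJ}^P\Lambda|_{P\cap\bJ}
\cong\cInd_{P\cap\kA}^P\rho|_{P\cap\kA}.
$$
This is irreducible by (GK). Hence $\Lambda$ is irreducible on $P\cap\bJ$ and
$\rho$ is irreducible on $P\cap\kA$, and a fortiori on $\cM$ and $\cM_{\fA}$.

Since $H^1$ acts through $\theta$, the character $\Psi$ occurs in $\Lambda$. By
Frobenius reciprocity, $\Lambda|_{\cM}$ embeds in $\Ind_{\cU}^{\cM}\Psi$. By
Lemma~\ref{pairs} and Proposition~\ref{key}(ii), our pair is $\bJ$-conjugate to
that of \S\ref{basisV}, so $(\cU:H^1)=|\oU|\dim\eta$ by
Proposition~\ref{key}(i). Using Lemma~\ref{orbit}, (T2) and (G), we find
$$
(\cM:\cU)=\frac{|\GL_r(\kE)|\,(\dim\eta)^2}{(q_E^r-1)\,|\oU|\,\dim\eta}
=\dim\eta\,\prod_{i=1}^{r-1}(q_E^i-1)=\dim\Lambda .
$$
The embedding is therefore an isomorphism. Lastly, Lemma~\ref{orbit} gives
$\kA=\cM_{\fA}\bJ$ and $\cM_{\fA}\cap\bJ=\cM$, so that
$\rho|_{\cM_{\fA}}\cong\Ind_{\cM}^{\cM_{\fA}}\Lambda|_{\cM}
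\cong\Ind_{\cU}^{\cM_{\fA}}\Psi$.
\end{proof}

\section{Bessel functions and Whittaker functions}\label{real}

We keep the notation of \S\ref{super} and write $\cW(\pi,\psi)$ for the Whittaker
model of $\pi$. The arguments here are the standard ones;
compare~\cite{alperin} and \cite{ps}~\S5.

\begin{lem}\label{extend}
Let $\ell\in\Hom_{U\cap J}(\Lambda,\psi)$ and let $y$ be a vector in $\Lambda$.
The function $g\mapsto\ell(\Lambda(g)y)$ on $\bJ$ extends uniquely to an element
of $\cW(\pi,\psi)$ supported in $U\bJ$.
\end{lem}

\begin{proof}
It extends uniquely to an element $W_y$ of $\Ind_U^G\psi$ supported in $U\bJ$.
The $\bJ$-homomorphism $y\mapsto W_y$ extends to a $G$-homomorphism
$\pi\to\Ind_U^G\psi$.
\end{proof}

Now let $y$ span the $\Psi$-eigenspace of $\Lambda$, and normalise $\ell$ by
$\ell(y)=1$. The \emph{Bessel function} of $\Lambda$ is
$\bes(g)=\ell(\Lambda(g)y)$. It equals $\tr(e_\Psi\Lambda(g))$, where $e_\Psi$ is
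the $\cU$-equivariant projection onto $\mathbb Cy$.

\begin{cor}\label{bessel}
\begin{enumerate}
\item On $\cM$, the function $\bes$ is $\Psi$ extended by zero.
\item The representation $\Lambda$ is realised on the space of
$\Ind_{\cU}^{\cM}\Psi$ by the operators
$$
(g\cdot f)(m)=\sum_{m_1\in\cM/\cU}\bes(mgm_1)f(m_1^{-1}),\qquad g\in\bJ.
$$
\item There is a $W\in\cW(\pi,\psi)$, supported in $U\bJ$, which equals $\bes$ on
$\bJ$. Its restriction to $P$ has support $U(P\cap H^1)$, where it is given by
$W(uh)=\psi(u)\theta(h)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{A}, sending $y'$ to the function $m\mapsto\ell(\Lambda(m)y')$ is
an isomorphism $\Lambda|_{\cM}\to\Ind_{\cU}^{\cM}\Psi$. The extension of $\Psi$ by
zero is a $\Psi$-eigenvector with value $1$ at the identity, so is the image of
$y$. This is (i). It follows that $f$ is the image of
$\sum_{m_1}f(m_1^{-1})\Lambda(m_1)y$, which gives (ii). Part (iii) follows from
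Lemma~\ref{extend} and (i), because $P\cap U\bJ=U(P\cap\bJ)$ and
$P\cap\cU=(U\cap J)(P\cap H^1)$.
\end{proof}

\section{Application to $\varepsilon$-factors of pairs}\label{epsi}

Let $\tilde\kappa$ be an extension of $\kappa$ to $\bJ$. For $i=1,2$, let
$\Lambda_i=\tilde\kappa\otimes\Sigma_i$ be an extended maximal simple type
containing $\theta$. Here $\Sigma_i$ is a representation of
$$
\Gamma=\bJ/J^1=\kB/\UU^1(\fB),\qquad \kB=E^\times\UU(\fB),
$$
whose restriction to $\GL_r(\kE)$ is irreducible and cuspidal. We put
$$
\pi_i=\cInd_{\bJ}^G\Lambda_i,\qquad \tau_i=\cInd_{\kB}^{B^\times}\Sigma_i .
$$
In the statement of Theorem~\ref{B}, the letter $\omega$ denotes a central
character, $e$ is the ramification index of $E/F$, the element $\nu$ comes from
any adapted basis, and
$$
\zeta=\omega_{\pi_2}(-1)^{N-1}\omega_{\tau_2}(-1)^{r-1}.
$$

\subsection{The functional equation}\label{prep}

We use the basis $v_1,\dots,v_N$ and the pair $(U,\psi)$ of \S\ref{basisV}, which
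do not depend on $\Sigma_i$. Let $\xi\in V^*$ be the last coordinate. For a
locally constant, compactly supported function $\Phi$ on $V^*$, put
$$
\hat\Phi(v)=\int_{V^*}\Phi(x)\,\psi_F(x(v))\,dx,\qquad v\in V,
$$
the measure being self-dual when the basis is used to identify $V^*$ with $V$.
Let $f$ be a finite sum of products $WW'$, with $W\in\cW(\pi_1,\psi)$ and
$W'\in\cW(\check\pi_2,\psi^{-1})$. The integrals
\begin{align*}
Z&=\int_{U\backslash G}f(g)\,\Phi(\xi g)\,|\det g|_F^{s}\,dg,\\
\widetilde Z&=\int_{U\backslash G}f(g)\,\hat\Phi(g^{-1}v_1)\,|\det g|_F^{s-1}\,dg
\end{align*}
converge in a right and a left half-plane respectively, and are rational in
$q^{-s}$. By \cite{jpss}~(2.7),
\begin{equation}\label{FE}
\widetilde Z=\omega_{\pi_2}(-1)^{N-1}\gamma_F(s)\,Z,
\end{equation}
where
$$
\gamma_F(s)=\varepsilon(\pi_1\times\check\pi_2,s,\psi_F)\,
\frac{L(\check\pi_1\times\pi_2,1-s)}{L(\pi_1\times\check\pi_2,s)} .
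$$
(To pass from the usual form of the dual integral to $\widetilde Z$, substitute
$g\mapsto\mathrm w(g^\top)^{-1}$, with $\mathrm w$ the antidiagonal permutation
matrix.) If $\pi_1=\pi_2$, two applications of the functional equation give
\begin{equation}\label{sym}
\gamma_F(s)\gamma_F(1-s)=1 .
\end{equation}

The function $L(\pi_1\times\check\pi_2,s)$ is the inverse of a polynomial in
$q^{-s}$ with constant term $1$, and it has a pole at $s$ only if
$\pi_1|\det|_F^s\cong\pi_2$ (\cite{jpss}~Proposition~8.1). Comparing central
characters, we see that the two $L$-factors in $\gamma_F$ have no common pole.
They are therefore determined by the zeros and poles of $\gamma_F$.

All this applies equally to $\tau_1,\tau_2$, with the character $\psi_E$, the
$E$-basis $w_1,\dots,w_r$ and its standard pair. We write $Z_E$,
$\widetilde Z_E$, $\hat\Phi_E$ and $\gamma_E$ for the resulting objects.
Composition with $t$ identifies $\Hom_E(V,E)$ with $V^*$, compatibly with the
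action of $B$. It takes the last coordinate over $E$ to $\xi$, by
Definition~\ref{adapted}(ii). Since $\psi_E=\psi_F\circ t$, the two Fourier
transforms differ only in their Haar measures:
$$
\hat\Phi=c\,\hat\Phi_E ,
$$
where $c>0$ does not depend on $\Phi$, $\Sigma_1$ or $\Sigma_2$.

\subsection{Comparison of the integrals}

Let $\bes_i$ be the Bessel function of the level zero type $\Sigma_i$, for the
standard pair of $w_1,\dots,w_r$, and put
$$
\varphi(b)=\bes_1(b)\bes_2(b^{-1}),\qquad b\in\Gamma .
$$
By Lemma~\ref{extend}, applied to $\Sigma_1$ and $\check\Sigma_2$, we may take
for $f$ over $E$ the left invariant extension of $\varphi$ by zero from $\kB$.
The point of the next lemma is that the same can be done over $F$.

\begin{lem}\label{cancel}
There is a finite sum $f=\sum_jW_jW_j'$ as in \S\ref{prep} which is supported in
$U\bJ$ and equals $\varphi$ on $\bJ$.
\end{lem}

\begin{proof}
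By Proposition~\ref{key}(iii), there are a $\chi$-eigenvector $z$ for $U\cap J$
in $\kappa$, and a form $\ell\in\Hom_{U\cap J}(\kappa,\chi)$, with $\ell(z)=1$.
Let $(z_j)$ be a basis of $\kappa$, with dual basis $(\check z_j)$. For
$g\in\bJ$, put
$$
W_j(g)=\ell(\tilde\kappa(g)z_j)\,\bes_1(g),\qquad
W_j'(g)=\check z_j(\tilde\kappa(g^{-1})z)\,\bes_2(g^{-1}).
$$
These are matrix coefficients of $\Lambda_1$ and $\check\Lambda_2$. By
\eqref{phi}, they transform on the left under $U\cap J$ by $\psi$ and
$\psi^{-1}$, so they extend to Whittaker functions as in Lemma~\ref{extend}. On
$\bJ$, we have
$$
\sum_jW_j(g)W'_j(g)
=\ell\bigl(\tilde\kappa(g)\tilde\kappa(g^{-1})z\bigr)\,\varphi(g)=\varphi(g).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Take these functions $f$, and let $\Phi$ be the characteristic function of
$\xi\UU^1(\fA)$, which equals $\xi\UU^1(\fB)$ by~\eqref{Omega}. Both $\Phi$ and
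$\hat\Phi$ are invariant under $\UU^1(\fA)$. After normalising the measures, each
of the four integrals is therefore a sum over $\Gamma$. For $b\in B^\times$, write
$|b|$ for the common value of $|\det_Ab|_F$ and $|\det_Bb|_E$. Then
$$
Z=Z_E=\sum_{b\in\Gamma}\varphi(b)\,\Phi(\xi b)\,|b|^s=|\oU|\ne0,
$$
the last equality being Corollary~\ref{bessel}(i) for $\Sigma_1$ and $\Sigma_2$.
Since $v_1=\nu^{-r}w_1$, we also have
\begin{align*}
\widetilde Z&=c\sum_{b\in\Gamma}\varphi(b)\,
\hat\Phi_E(b^{-1}\nu^{-r}w_1)\,|b|^{s-1},\\
\widetilde Z_E&=\sum_{b\in\Gamma}\varphi(b)\,\hat\Phi_E(b^{-1}w_1)\,|b|^{s-1}.
\end{align*}
In the first sum replace $b$ by $\nu^{-r}b$, noting that $\nu$ is central in
$B^\times$. Then \eqref{FE} and its analogue over $E$ give
\begin{equation}\label{gamma}
\gamma_F(s)=\zeta\,c\;\omega_{\tau_1}(\nu^{-r})\,\omega_{\tau_2}(\nu^{r})\,
|\nu|_E^{-r^2(s-1)}\,\gamma_E(s).
\end{equation}

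We determine $c$ by the device used in \cite{ps}~\S7.3, which comes
from~\cite{calc}. Take $\Sigma_1=\Sigma_2$ and multiply \eqref{gamma} at $s$ by
\eqref{gamma} at $1-s$. By \eqref{sym} and its analogue over $E$, we get
$1=c^2|\nu|_E^{r^2}$. Thus, for all $\Sigma_1$ and $\Sigma_2$,
$$
c\,|\nu|_E^{-r^2(s-1)}=|\nu|_E^{-r^2(s-1/2)}=q^{(s-1/2)rv_E(\nu)N/e},
$$
because $q_E^r=q^{N/e}$.

Finally, \eqref{gamma} shows that $\gamma_F$ and $\gamma_E$ have the same zeros
and poles, with multiplicities. The $L$-factors on its two sides therefore
agree, and cancelling them gives the theorem.
\end{proof}

\end{document}
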